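# Irreversible vibrational resonances in 1D Morse and FPU lattices.

Claude

*Autonomous unpublished manuscript*

**Abstract.** The resonances $\omega_b=2\omega_a$ of deformed random Morse and $\alpha$-Fermi–Pasta–Ulam lattices are studied for the exact equations of motion, with any finite number of particles. For almost every lattice, at each such resonance and for most small energies, there is a deformation at which the energy placed in the lower mode passes to the upper mode and never returns. The mode energies follow explicit laws uniformly for all positive times. At every other nearby deformation the energy does return, after a time that diverges logarithmically with an explicit prefactor. A long random lattice has arbitrarily many such resonances with probability tending to one. The resonance of the two lowest modes occurs with asymptotic probability at least $1/2$.

## I. Introduction

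Fermi, Pasta, Ulam and Tsingou (FPUT) excited one mode of a nonlinear chain and saw the energy come back to it [1]. This recurrence was later connected with solitons [2] and with a threshold for resonance overlap [3]. For the homogeneous quartic chain with fixed ends, Rink proved that most low-energy motions are quasi-periodic [4].

Astakhova, Erikhman, Likhachev and Vinogradov [5] found that stretching can bring a random Morse lattice to the resonance $\omega_2=2\omega_1$. In simulations with ten particles, the time spent by the energy in the upper mode grew logarithmically as the elongation was tuned, and it was sensitive to the thirteenth digit of the elongation. They derived a logarithmic law for an averaged model of two oscillators. Whether the life-time can be infinite in the lattice itself, and how often the resonance occurs, were not determined.

Complete conversion in the averaged two-mode equations is classical [6]. Related reduced models underlie targeted energy transfer and limiting phase trajectories [7]. Resonant normal forms of four-particle inhomogeneous chains were analyzed in [8], and a formal kinetic theory for chains with site-dependent springs was given in [9]. The error estimates of averaging hold on finite time intervals [10], as do the exchange theorems for wave equations in [11]. The all-time beating solutions of [12] are recurrent. We know of no earlier proof of a permanent transfer from single-mode initial data in a finite lattice of this kind.

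Here we prove such a transfer. The elongation is chosen so that the prescribed initial state lies exactly on the stable manifold of an invariant torus. The required non-degeneracy conditions are proved for the lattices of [5]. We also establish the logarithmic law for the full lattice and estimate the probability of a resonance.

The persistence of hyperbolic tori is classical [13]. Our iteration is Kolmogorov's, written modulo the square of an ideal as in [14], with Lipschitz parameters as in [15]. The use of disorder as the parameter follows [16].

## II. Resonances in random lattices and the two-oscillator model.

### A. Random Morse and FPUT lattices.

There are $N\ge2$ unit masses and $n=N+1$ bonds, with potential energy

$$
\sum_{i=1}^{n}\xi_iU(y_i),\qquad y_i=x_i-x_{i-1},\qquad x_0=0,\quad x_n=n\varepsilon .
$$

The $\xi_i$ are independent and uniform on $[1/2,3/2]$. Either $U=(1-e^{-y})^2$ (Morse) or $U=y^2/2+\alpha y^3/3$ with $\alpha>0$ (FPUT).

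In equilibrium all bonds carry the same tension $f$. Define the load $\sigma=2f$ for the Morse lattice and $\sigma=-4\alpha f$ for the FPUT lattice. We consider $0<\sigma<\xi_{\min}=\min_i\xi_i$ and the equilibrium with all $U''(y_i)>0$. Thus the Morse lattice is stretched and the FPUT lattice is compressed. The coefficients $g_i=\xi_iU''(y_i)$ and $h_i=\xi_iU'''(y_i)$ are

$$
\begin{aligned}
\text{Morse:}\quad& g_i=\xi_i-\sigma+\sqrt{\xi_i(\xi_i-\sigma)},&& h_i=-3g_i-\sigma;\\
\text{FPUT:}\quad& g_i=\sqrt{\xi_i(\xi_i-\sigma)},&& h_i=\alpha\Big(\sigma+\sqrt{\sigma^2+4g_i^2}\Big).
\end{aligned}\tag{1}
$$

Since $d\varepsilon/df=n^{-1}\sum1/g_i>0$, the elongation and the load are equivalent parameters.

The stiffness matrix $\mathsf K$ is a Jacobi matrix, so its eigenvalues $\omega_1^2<\dots<\omega_N^2$ are simple. Let $V_k$ be its normalized eigenvectors, with $V_k(1)>0$ and $V_k(0)=V_k(n)=0$. Put $\nabla V_k(i)=V_k(i)-V_k(i-1)$. In terms of the normal coordinates $q_k,p_k$, the amplitudes and energies of the modes are

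$$
z_k=\frac{\omega_kq_k+ip_k}{\sqrt{2\omega_k}},\qquad E_k=\omega_k|z_k|^2 .
$$

An elongation $\varepsilon_*$ is *resonant* for the modes $a<b$ if $\omega_b=2\omega_a$ there. At this elongation we define the coefficient $\lambda$ of $q_a^2q_b$ in the Hamiltonian and the rate $\Gamma$:

$$
\lambda=\frac12\sum_ih_i\,\nabla V_a(i)^2\,\nabla V_b(i),\qquad
\Gamma=\frac{|\lambda|\sqrt{2E}}{4\omega_a^2}.\tag{2}
$$

Initially only mode $a$ is excited: $z_a(0)=\sqrt{E/\omega_a}\,e^{i\psi}$ and $z_k(0)=0$ for $k\ne a$. The life-time of the transferred energy is measured by the return time

$$
\tau=\inf\{t\ge1/\Gamma:\ E_a(t)\ge E/2\}.
$$

**1. Irreversible transfer.** *Fix $N$, $a$, $b$, the phase $\psi$ and an integer $m\ge1$. For almost every $\xi$ and every resonant elongation $\varepsilon_*$ one has $\lambda\neq0$, and there are a constant $C$ and a set of energies $\mathcal E$ with*

$$
\operatorname{meas}\big((0,x)\setminus\mathcal E\big)=o(x^m),\qquad x\to0,\tag{3}
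$$

*for which the following holds. For each $E\in\mathcal E$ there are an elongation $\varepsilon_0$ and a rate $\Lambda$ with $|\varepsilon_0-\varepsilon_*|+|\Lambda-\Gamma|\le CE$. At $\varepsilon=\varepsilon_0$, for all $t\ge0$,*

$$
\begin{gathered}
|E_a(t)-E\operatorname{sech}^2\Gamma t|+|E_b(t)-E\tanh^2\Gamma t|\le CE^{3/2},\\
\sum_{k\ne a,b}E_k(t)\le CE^2 .
\end{gathered}\tag{4}
$$

*The motion converges exponentially to a quasi-periodic one, and $\tau=\infty$. For $0<|\varepsilon-\varepsilon_0|\le\sqrt E/C$,*

$$
\left|\Lambda\tau-\ln\frac{\sqrt E}{|\varepsilon-\varepsilon_0|}\right|\le C .\tag{5}
$$

In particular, $\varepsilon_0$ is the only elongation in this window at which the recurrence fails.

**2. Occurrence of resonances.** *The probability that $\omega_2=2\omega_1$ at some elongation is positive for every $N\ge2$. Its lower limit as $N\to\infty$ is at least $1/2$. The number of pairs $(a,b)$ having a resonant elongation tends to infinity in probability.*

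The first statement is proved in Secs. III and IV A, and the second in Sec. IV B.

### B. Two-oscillator model.

In this subsection and in Sec. III the modes $a,b$ are relabeled $1,2$. Put $\eta=\sqrt E$, replace $z$ by $\eta z$, divide the Hamiltonian by $\eta^2$, and introduce the slow time $s=\eta t$. Changing the sign of $q_2$ if necessary, we take $\lambda>0$. The resonant part of $\lambda q_1^2q_2$ is

$$
\kappa(z_1^2\bar z_2+\bar z_1^2z_2),\qquad \kappa=\frac{\lambda}{4\omega_1^{3/2}} .
$$

Its equations are $z_1'=-2i\kappa\bar z_1z_2$ and $z_2'=-i\kappa z_1^2$. They have the known solution [6]

$$
z_1=\frac{e^{i\psi}}{\sqrt{\omega_1}}\operatorname{sech}\gamma s,\qquad
z_2=\frac{-ie^{2i\psi}}{\sqrt{2\omega_1}}\tanh\gamma s,\qquad
\gamma=\kappa\sqrt{2/\omega_1},\tag{6}
$$

and $\eta\gamma=\Gamma$.

Two obstacles separate (6) from (4). The solution (6) ends at a saddle, so any neglected term can send the energy back. The other $N-2$ modes could also absorb energy over long times. Both effects must be controlled exactly.

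## III. Resonance interaction in the full lattice.

Put $\Delta=\omega_1-\omega_2/2$. At a resonance write

$$
\nu=(\nu_2,\dots,\nu_N)=(\omega_2/2,\omega_3,\dots,\omega_N).
$$

We call a resonance *regular* if:

- (R1) $\partial\Delta/\partial\sigma\neq0$, so that the resonance continues to nearby $\xi$;
- (R2) the resulting map $\xi\mapsto\nu(\xi)$ has rank $N-1$;
- (R3) the components of $\nu$ are rationally independent;
- (R4) $\lambda\neq0$.

Section IV A shows that almost surely every resonance is regular. Here we work near one regular resonance, with frequencies $\nu^*$.

By (R2), $\xi$ can be replaced by local coordinates $(\nu,\rho)$, $\rho\in\mathbb R^2$, ranging over a small ball. By (R1), $\varepsilon$ can be replaced by $\Delta$. We set $\Delta=\eta d$, with $|d|$ bounded by a small constant. Away from the resonance, the actual vector $(\omega_2/2,\omega_3,\dots,\omega_N)$ equals $\nu+\ell\Delta+O(\Delta^2)$ for some $\ell=\ell(\nu,\rho)$. All constants below are independent of $\eta$.

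### A. Normal form near the resonance.

**1. Removal of non-resonant terms.** Let $P=|z_1|^2+2|z_2|^2$ and $J=(P,|z_3|^2,\dots,|z_N|^2)$. Fix an integer $M\ge4$, to be chosen in paragraph 3.

By (R3), on a small enough parameter ball every monomial of degree at most $M+1$ either commutes with $J$ or has a divisor bounded away from zero. The usual finite sequence of Birkhoff transformations removes the latter monomials. It is $O(\eta)$-close to the identity and gives

$$
\begin{gathered}
H=\nu\cdot J+\eta Z+\eta^MR,\qquad \{Z,J\}=0,\qquad Z=Z_0+O(\eta),\\
Z_0=d\,(|z_1|^2+\ell\cdot J)+\kappa(z_1^2\bar z_2+\bar z_1^2z_2).
\end{gathered}\tag{7}
$$

Here $\kappa$ is evaluated at $\Delta=0$. The functions $Z$ and $R$ are analytic in all variables and parameters, including $\eta$ at $\eta=0$.

**2. Coordinates at the saddle.** Near $z_1=0$, $P=1/\nu_2^*$, use the canonical substitution

$$
z_1=we^{-i\varphi},\qquad z_2=\sqrt{(P-|w|^2)/2}\;e^{-2i\varphi}.
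$$

This is a double covering, to which trajectories are lifted continuously. The function $Z$ depends only on $w$ and $J$, and is even in $w$. At $d=\eta=0$ it equals $\kappa\sqrt{2(P-|w|^2)}\operatorname{Re}w^2$. Hence $w=0$ is a non-degenerate saddle.

We need Moser's normal form [17] with analytic dependence on $J$ and the parameters. By the analytic Morse lemma, $Z=Z|_{w=0}+xy$ in suitable coordinates on the $w$-plane. The area form is $\varrho(x,y)\,dx\wedge dy$, and we may take $\varrho>0$. Separating the diagonal terms of its Taylor series, write

$$
\varrho=\bar\varrho(xy)+(x\partial_x-y\partial_y)\varrho_1 .
$$

The map $\tilde x=xe^{\varrho_1/\bar\varrho}$, $\tilde y=ye^{-\varrho_1/\bar\varrho}$ preserves $xy$ and turns the area form into $\bar\varrho\,d\tilde x\wedge d\tilde y$. Therefore

$$
u=\tilde x\int_0^1\bar\varrho(\vartheta xy)\,d\vartheta,\qquad v=\tilde y
$$

are canonical, and $uv$ is an increasing function of $xy$.

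This $J$-dependent map extends to a canonical map of the whole phase space by shifting the angles conjugate to $J$ by analytic functions of $(u,v,J)$. For $j\ge3$ the shift is a rotation of $z_j$, so it is analytic at $z_j=0$ too. We obtain

$$
\begin{gathered}
H=\nu\cdot J+\eta G(A)+\eta^MR,\\
A=(uv,\ P-1/\nu_2^*,\ |z_3|^2,\dots,|z_N|^2).
\end{gathered}\tag{8}
$$

At $d=\eta=uv=0$, the derivative $\partial_1G$ is the exponent $\kappa\sqrt{2P}$ of the saddle.

**3. Invariant manifolds.** We now make a level set $A=c$ exactly invariant, where $c=(0,c_2,\dots,c_N)$.

Restrict $\eta$ to $[\eta_0/2,\eta_0]$ and use the parameters $\mathsf p=(\nu,\rho,1/\eta,d,c)$. The notation $O_1(\cdot)$ bounds a quantity together with its Lipschitz constant in $\mathsf p$.

Expand a function in a Fourier series in $\varphi$ and a Taylor series in $u,v,A_2,z_j,\bar z_j$ ($j\ge3$). Give a monomial of Fourier index $k$ and degree $q$ the weight $e^{|k|r}r^q$. Measure each coefficient by its supremum plus its Lipschitz constant in $\mathsf p$, and let $\|\cdot\|_r$ be the weighted sum of these numbers. This is an algebra norm.

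Choose $r_0\le1$ so that $G$ and $R$ have bounded norms at $r_0$. We use $r_0/2\le r\le r_0$ and $|c_j|\le r_0^2/16$.

Every function has a unique expansion

$$
F=\sum_{k\in\mathbb Z^N}F_k(A)\,e_k .
$$

Here $e_k$ is the product of $u^{k_1}$ or $v^{-k_1}$, of $e^{ik_2\varphi}$, and of $\bar z_j^{k_j}$ or $z_j^{-k_j}$, the nonnegative power being chosen each time. Put $Y=A-c$ and

$$
T_0F=\sum_kF_k(c)e_k,\qquad T_1F=\sum_k\big(\partial_AF_k(c)\cdot Y\big)e_k,\qquad [F]=F_0(A).
$$

These operators are bounded, because $|c_j|$ is at most a quarter of the weight of $A_j$.

Say that $F$ has order $q$ if every $F_k$ vanishes at $c$ to order at least $q$. Since $\{e_k,A_j\}$ is a constant multiple of $e_k$, the Leibniz rule shows that the bracket of functions of orders $q$ and $q'$ has order $q+q'-1$.

Suppose that, up to a constant,

$$
H=L+Q+\mathcal R,\qquad L=\Lambda A_1+\sum_{j\ge2}\Omega_jA_j,
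$$

where $Q$ has order two and $L,Q$ have bounded norms. With the convention $\dot F=\{F,H\}$,

$$
\{e_k,L\}=D_ke_k,\qquad D_k=k_1\Lambda+ik'\cdot\Omega,\qquad k'=(k_2,\dots,k_N).
$$

Assume $\Lambda\ge\theta$ and

$$
|k'\cdot\Omega|\ge\theta|k'|^{-N}\qquad(0\ne k'\in\mathbb Z^{N-1}).\tag{9}
$$

Then $|D_k|\ge\theta|k|^{-N}$ for $k\neq0$, and $1/D_k=O_1(\theta^{-2}|k|^{2N+1})$. Dividing by $D_k$, solve successively

$$
\{\chi_0,L\}=T_0\mathcal R-[T_0\mathcal R],\qquad
W=T_1(\mathcal R+\{Q,\chi_0\}),\qquad
\{\chi_1,L\}=W-[W].
$$

The function $\chi=\chi_0+\chi_1$ is real. The brackets $\{Q,\chi_0\}$ and $\{Q,\chi_1\}$ have orders one and two. Hence the time-one map of $\chi$ gives a Hamiltonian of the same form, with

$$
\begin{gathered}
L_+=L+[W],\qquad Q_+=Q+(1-T_0-T_1)(\mathcal R+\{Q,\chi\}),\\
\mathcal R_+=\{\mathcal R,\chi\}+\sum_{q\ge2}\frac1{q!}\{\,\cdot\,,\chi\}^qH .
\end{gathered}
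$$

Additive constants are dropped.

Reducing $r$ by $\beta$ multiplies the weight of $e_k$ by at most $e^{-\beta|k|}$. Cauchy's estimate bounds the $q$th Lie term by $(C\beta^{-2}\|\chi\|)^q\|H\|$. Consequently there is an integer $B\ge1$, depending only on $N$, such that with $K=(C/\theta\beta)^B$ and $K\|\mathcal R\|_r\le1$,

$$
\begin{gathered}
\|\chi\|_{r-\beta/2}+\|L_+-L\|_{r-\beta}+\|Q_+-Q\|_{r-\beta}\le K\|\mathcal R\|_r,\\
\|\mathcal R_+\|_{r-\beta}\le K\|\mathcal R\|_r^2 .
\end{gathered}\tag{10}
$$

The first bound also holds for the change of each coordinate function.

Start from (8), expanding $G$ at $c$ and taking $\mathcal R_0=\eta^MR$. At step $l$ take $\beta_l=r_02^{-l-2}$ and $\theta_l=\eta_0^{2m}2^{-l}$, and discard the parameters violating (9). By (10), the numbers $x_l=4^BK_l\|\mathcal R_l\|$ satisfy $x_{l+1}\le x_l^2$.

Choose $M=2mB+2$. Then $x_0=O(\eta^2)$, and the sum of all corrections is $O(\eta^2)$. In particular $\Lambda$ remains comparable to $\eta$, and the hypotheses of the step persist. The transformations converge.

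Thus, *for every parameter that is never discarded, there is a real canonical map $\Phi$ such that*

$$
H\circ\Phi=\text{const}+L+\eta\sum_{i,j}Y_iY_jQ_{ij},\qquad
\Lambda=\eta\,\partial_1G(c)+O(\eta^2).\tag{11}
$$

The $Q_{ij}$ are bounded analytic functions, obtained from Taylor's formula for the coefficients of the limiting $Q$. On a smaller fixed domain, $\Phi^{\pm1}-\mathrm{id}=O_1(\eta^2)$, together with its phase-space derivatives. At every step $\Omega_l=\nu+O_1(\eta)$.

### B. Exact tuning and resonance detuning.

**4. Choice of the elongation.** Fix a box $|u|,|v|,|A_2|,|z_j|<r_1$ well inside the domain of $\Phi^{\pm1}$. Take it so small that $E_1/E<1/4$ on a neighborhood of it. Fix $s_1$ so large that the solution (6) is well inside the box for $s\ge s_1$, and shrink the ranges of $\nu,\rho,d$ accordingly. At time $s_1$ that solution has $u=0$ and $v=v^0\neq0$.

Let $X$ be the state of the true solution at time $s_1/\eta$, in the coordinates (8). Pass to the frame rotating with the flow of $\nu\cdot J$. There the slow-time vector field is that of $Z_0$ plus an $O_1(\eta)$ term. Indeed, differentiating the fast angles $\nu s/\eta$ in the remainder costs only a factor $1/\eta$. The initial state is $(\nu_2^{-1/2}e^{i\psi},0,\dots,0)+O_1(\eta)$.

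By Gronwall's inequality, the solution in this frame is $O_1(\eta)$-close to that of $Z_0$ on $[0,s_1]$. The rotation does not change $A$. Therefore $X$ has Lipschitz constant $O(1/\eta)$, while

$$
A(X)=A^0+O_1(\eta),\qquad A^0=(A_1^0,\ 1/\nu_2-1/\nu_2^*,\ 0,\dots,0).\tag{12}
$$

Conservation of $Z_0$ determines $A_1^0$. With $G$ taken at $\eta=0$, it reads

$$
G(A^0)-G(0,A_2^0,0,\dots,0)=d/\nu_2 .
$$

Hence at $d=0$

$$
A_1^0=0,\qquad \partial_dA_1^0=\frac1{\gamma\nu_2}>0 .\tag{13}
$$

For the parameters that were not discarded, the estimates on $\Phi$ and $X$ give

$$
A(\Phi^{-1}X)=A^0+F(\mathsf p),\qquad F=O_1(\eta).
$$

Extend $F$ and every $\Omega_l-\nu$ to all parameters, componentwise, keeping their suprema and Lipschitz constants. Consider the $N$ equations

$$
A^0+F(\mathsf p)=c\tag{14}
$$

for the $N$ unknowns $d,c_2,\dots,c_N$. After inverting $d\mapsto A_1^0$ by (13), this is a contraction problem. Its solution is uniformly Lipschitz in $(\nu,\rho,1/\eta)$ and satisfies

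$$
d=d_0=O(\eta),\qquad c=A^0|_{d=0}+O(\eta).\tag{15}
$$

Along this solution the extended frequencies still have the form $\nu+O_1(\eta)$. At fixed $\rho$ and $\eta$, the set of $\nu$ violating (9) for given $k'$ and $l$ therefore has measure at most $C\theta_l|k'|^{-N}$. The sum over $k'$ and $l$ is at most $CE^m$. If none of these inequalities is violated, induction on $l$ shows that the solution of (14) is never discarded, so the extended functions equal the true ones.

The excluded set is Borel in $(\nu,\rho,E)$, and we combine the dyadic ranges of $\eta$. Thus, *outside a set of lattices of measure $O(E^m)$, the elongation can be chosen so that the prescribed solution lies exactly on $\Phi\{Y=0\}$.* We call this elongation $\varepsilon_0$. By (11) and (15), $\varepsilon_0-\varepsilon_*=O(E)$ and $\Lambda-\Gamma=O(E)$.

**5. Motion at exact tuning.** The last term in (11) has zero differential on $Y=0$. The motion there is therefore generated by $L$.

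At $s=s_1$ we have $uv=0$ and $v=v^0+O(\eta)\neq0$, so $u=0$. Put $\tilde\gamma=\Lambda/\eta=\gamma+O(\eta)$. For all $s\ge s_1$,

$$
u=0,\qquad v=v(s_1)e^{-\tilde\gamma(s-s_1)},\qquad A=c,
$$

and the angles rotate uniformly. The solution stays in the box and converges exponentially to a quasi-periodic solution with $u=v=0$.

Since $\sup_{s\ge0}|e^{-\tilde\gamma s}-e^{-\gamma s}|=O(\eta)$, the quantities $u,v,J$ stay $O(\eta)$-close to their values on (6) forever. The amplitudes $|z_j|$, $j\ge3$, are constant and $O(\eta)$. The quantities $|z_1|^2$ and $|z_2|^2$ are smooth functions of $(u,v,J,d,\eta)$, and undoing $\Phi$ and the Birkhoff transformation costs $O(\eta)$.

On $[0,s_1]$ the same bounds follow from paragraph 4 and $d_0=O(\eta)$. Restoring the scale gives (4). *At $\varepsilon_0$ the life-time is infinite.*

**6. Resonance detuning.** Keep the lattice and the energy fixed, and take $d=d_0+\delta$ with $\delta\ne0$ small. By (R1), $|\delta|$ is comparable to $|\varepsilon-\varepsilon_0|/\sqrt E$.

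Write the Hamiltonian in the form (8) at the new $d$, and apply the map $\Phi$ constructed at $d_0$. Since $\Phi-\mathrm{id}=O(\eta^2)$, the result is (11) plus $\eta\delta G_1(A)+\eta^3\delta R_1$, with $G_1$ and $R_1$ bounded and analytic. Inside the box,

$$
\begin{aligned}
Y'&=O(|Y|^2+\eta^2|\delta|),\\
u'&=\big(\tilde\gamma+O(|Y|+|\delta|)\big)u+O(|Y|^2+\eta^2|\delta|),\\
v'&=-\tilde\gamma v+O(|Y|+|\delta|).
\end{aligned}\tag{16}
$$

By (12)–(14) and the Lipschitz estimates,

$$
Y(s_1)=A^0|_{d}-A^0|_{d_0}+O(\eta|\delta|).
$$

Thus $Y(s_1)=O(\delta)$, and $|u(s_1)v(s_1)|$ is comparable to $|\delta|$. As $v(s_1)$ is close to $v^0$, $|u(s_1)|$ is also comparable to $|\delta|$.

Put $S=(2/\tilde\gamma)\ln(1/|\delta|)$. While the solution is in the box and $s-s_1\le S$, the first line of (16) and a continuity argument give $Y=O(|\delta|S)$. Variation of constants then gives

$$
\begin{aligned}
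u(s)&=e^{\tilde\gamma(s-s_1)}\big(1+O(|\delta|S^2)\big)\big[u(s_1)+O(\delta^2S^2+\eta^2|\delta|)\big],\\
v(s)&=v(s_1)e^{-\tilde\gamma(s-s_1)}+O(|\delta|S).
\end{aligned}
$$

For small $\delta$ and $\eta$, the square bracket is comparable in size to $|\delta|$. The solution therefore leaves the box through $|u|=r_1$ when

$$
\tilde\gamma s=\ln(1/|\delta|)+O(1).
$$

From $t=1/\Gamma$ until this moment $E_1<E/2$, by the choice of the box and because $\operatorname{sech}^21<1/2$.

At the exit, $v$ and $Y$ are $O(|\delta|S)$. The state is thus within $O(\eta+|\delta|S)$ of the unstable separatrix of $Z_0|_{d=0}$. Up to phases, this separatrix is (6) at negative times, and it returns all the energy to mode 1 in a bounded slow time. By Gronwall's inequality, the true solution reaches $E_1\ge E/2$ within that time. *This proves the logarithmic law* (5).

**7. The set of energies.** Let $I(\xi,E)$ be the indicator of the set excluded in paragraph 4. Then

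$$
\iint I(\xi,E)\,E^{-m}\,d\xi\,dE<\infty ,
$$

where the integral is over our ball and over small $E$. By Fubini's theorem the integral over $E$ is finite for almost every $\xi$. For such $\xi$,

$$
\int_0^xI\,dE\le x^m\int_0^xI\,E^{-m}\,dE=o(x^m),
$$

which is (3). Countably many of our neighborhoods cover all regular resonances.

For $N=2$, condition (9) holds automatically and no small energy is excluded. The same argument therefore applies, at every small energy, to the unaveraged two-oscillator Hamiltonian of [5], with its two frequencies as parameters.

## IV. Regularity and occurrence of the resonances.

We return to the original numbering of the modes.

### A. Regularity for almost every lattice.

**1. The resonance surface.** Let $t_i$ and $t_i'$ be the bond tensions $g_i\nabla V_a(i)$ and $g_i\nabla V_b(i)$, rescaled so that $t_1=t_1'=1$. Put $\mu_i=\omega_a^2/g_i$. At a resonance the eigenvalue equations are

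$$
t_{i+1}+t_{i-1}=(2-\mu_i)t_i,\qquad t'_{i+1}+t'_{i-1}=(2-4\mu_i)t'_i\qquad(1\le i\le n),\tag{17}
$$

with $t_0=t_1$, $t_{n+1}=t_n$, and the same conditions for $t'$.

We have $\partial\omega_k^2/\partial g_i=\nabla V_k(i)^2$. If the gradient of $\omega_b^2-4\omega_a^2$ in $g$ vanishes at a resonance, then $t_i'^2=t_i^2$ for all $i$. For $i=2$ this says $(1-4\mu_1)^2=(1-\mu_1)^2$, so $\mu_1=2/5$. The same argument at the other end gives $\mu_n=2/5$, and hence $g_1=g_n$. Therefore

$$
\Sigma_0=\{g\in(0,\infty)^n:\ g_1\neq g_n,\ \omega_b=2\omega_a\}
$$

is an analytic manifold of dimension $N$, or is empty.

By (1), $\partial g_i/\partial\xi_i>0$, so $(g,\sigma)$ are coordinates equivalent to $(\xi,\sigma)$. Moreover, $g_1=g_n$ only on the null set $\xi_1=\xi_n$. The remaining resonances form an open subset $\Sigma$ of $\Sigma_0\times\mathbb R$, of dimension $n$.

Condition (R1) fails exactly at the critical points of the projection from $\Sigma$ to the $n$-dimensional $\xi$-space. By Sard's theorem, almost every $\xi$ has no such point above it. This projection also maps null sets to null sets. *It remains to prove* (R2)–(R4) *almost everywhere on $\Sigma$.*

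**2. Independence of the frequencies.** We use an argument from Friedland's treatment of the multiplicative inverse eigenvalue problem [18]. By the Cauchy–Binet formula, the $r$th elementary symmetric function of the $\omega_k^2$ is

$$
\sum_{|I|=r}C_I\prod_{i\in I}g_i\qquad(1\le r\le N).\tag{18}
$$

Here $C_I$ is the Gram determinant of the rows of $\nabla$ indexed by $I$. It is positive, because any $N$ of the $n$ rows are independent.

Fix $g_n$. The leading homogeneous parts of (18), as polynomials in $g_1,\dots,g_N$, have no common nonzero complex root. Indeed, if exactly $r$ variables are nonzero, the $r$th leading part has exactly one nonzero term. Thus prescribing the frequencies and $g_n$ defines a bounded complex algebraic set, which is finite.

The analytic map $g\mapsto(\nu,g_n)$ from $\Sigma_0$ to $\mathbb R^N$ consequently has finite fibers. By the constant rank theorem, its Jacobian cannot vanish identically on a component. It is therefore a local diffeomorphism almost everywhere. This gives (R2). It also gives (R3), because rationally dependent vectors form a null set.

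**3. The coupling coefficient.** At fixed $g$, formulas (1) and (2) define $\lambda$ as an analytic function of $\sigma\in\mathbb R$. Its value at $\sigma=0$ is a nonzero multiple of

$$
\Theta(\mu)=\sum_{i=1}^n\mu_i^2t_i^2t_i' .
$$

It suffices to show that $\Theta\neq0$ almost everywhere on $\Sigma_0$.

Let $\mathcal V\subset\mathbb C^n$ be the algebraic set of those $\mu$ for which (17) holds with its boundary conditions. The numbers $\mu_1,\dots,\mu_{N-1}$ determine $t_i$ and $t_i'$ for $i\le N$. Write $x=\mu_n$, so that $t_N=(1-x)t_n$ and $t_N'=(1-4x)t_n'$.

If $t_Nt_N'\neq0$, put $r=t_{N-1}/t_N$ and $r'=t'_{N-1}/t'_N$. The equations at $i=N$ give

$$
\mu_N=2-r-\frac1{1-x},\qquad 3-15x=(6-4r+r')(1-x)(1-4x).\tag{19}
$$

There are at most two solutions.

Two consecutive tensions cannot both vanish. So if $t_N=0$, then $x=1$ and $t_N'\neq0$, and the primed equation determines $\mu_N$. The case $t_N'=0$ is the same with $x=1/4$. Hence the projection of $\mathcal V$ to $(\mu_1,\dots,\mu_{N-1})$ has finite fibers.

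Now fix $\mu_1,\dots,\mu_{N-2}$ with $t_{N-1}t'_{N-1}\neq0$. This product is a nonzero polynomial, since it equals 1 at the origin. Let $|\mu_{N-1}|\to\infty$. Then $t_N$ and $t'_N$ grow linearly, and $r,r'\to0$. By (19), $x$ approaches the roots of $8x^2-5x+1$, which are not real.

The terms of $\Theta$ with $i<N$ grow at most quadratically. Along any sequence for which $x$ converges, it follows that

$$
\frac{\Theta}{t_N^2t_N'}\longrightarrow
\frac{(1-2x)^2(1-4x)+x^2}{(1-x)^2(1-4x)}
=\frac{x(3x-1)}{(1-x)^2(1-4x)}\neq0 .
$$

The two numerators differ by $(1-2x)(8x^2-5x+1)$, which vanishes in the limit.

Thus the projection of $\mathcal V\cap\{\Theta=0\}$ omits all large $\mu_{N-1}$ for generic $\mu_1,\dots,\mu_{N-2}$. It is a constructible set, so its dimension is at most $N-2$. The fibers are finite, so the same bound holds for $\mathcal V\cap\{\Theta=0\}$.

Since $g_i=\omega_a^2/\mu_i$, the corresponding subset of $\Sigma_0$ has dimension at most $N-1$ and is null. This proves (R4). *Almost surely every resonance is regular,* and the first statement of Sec. II A is proved.

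### B. Probability of a resonance.

The ordered frequencies are continuous on the closed interval $0\le\sigma\le\xi_{\min}$. At the right end, the stiffness of the weakest bond vanishes. We compare the signs of $\omega_b-2\omega_a$ at the two ends.

**1. Lattices of any length.** Take $\xi=(1-\beta,1,\dots,1)$ with small $\beta>0$. At $\sigma=0$, the ratio $\omega_2/\omega_1$ is close to $2\cos(\pi/2n)<2$. At $\sigma=\xi_{\min}$, the chain is homogeneous with one free end, and

$$
\frac{\omega_2}{\omega_1}=3-4\sin^2\frac{\pi}{4N+2}>2 .
$$

Both inequalities persist on an open set of $\xi$. *The resonance $\omega_2=2\omega_1$ has positive probability for every $N\ge2$.*

**2. The two lowest modes of a long lattice.** Generate $\xi$ as follows. Draw independent uniform entries and an independent uniform $x\in(0,1)$. Then exchange the smallest entry with the entry at position $\lceil nx\rceil$. By exchangeability, this gives the correct law.

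At $\sigma=0$, let $c_i$ be the compliances $1/g_i$, normalized to have mean one, and put $S_i=n^{-1}\sum_{j\le i}c_j$. With this normalization,

$$
n^{-2}(\mathsf K^{-1})_{ij}=\frac{S_i(S_n-S_j)}{nS_n}\qquad(i\le j).
$$

Kolmogorov's inequality gives $\max_i|S_i-i/n|=O_P(n^{-1/2})$, where $O_P$ denotes a bound in probability. The matrix therefore differs from the homogeneous one by a term linear in $c_i-1$, of norm $O_P(n^{-1/2})$, and a remainder of norm $O_P(1/n)$.

The leading homogeneous eigenvalues tend to the distinct numbers $(\pi k)^{-2}$. First-order perturbation theory gives, for fixed $k$,

$$
\ln\frac{\omega_k}{2\sin(\pi k/2n)}
=-\frac1n\sum_i(c_i-1)\cos^2\frac{\pi k(i-1/2)}n+O_P(1/n).\tag{20}
$$

The exchange of two entries changes these sums by only $O(1/n)$. By the Lindeberg theorem, conditionally on $x$, the quantity $\sqrt n\,\ln(\omega_2/2\omega_1)$ tends in law to a centered Gaussian of variance $\operatorname{Var}(c_1)/4$. Its sign is asymptotically symmetric and independent of $x$.

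At $\sigma=\xi_{\min}$ the chain splits into two pieces, each with one fixed and one free end. Given $x$ and $\xi_{\min}$, the other $\xi_i$ are independent and uniform on $[\xi_{\min},3/2]$. Also $\xi_{\min}\to1/2$ in probability.

By (1), $1/g_i\le C(\xi_i-\xi_{\min})^{-1/2}$. On $\xi_{\min}\le1$, these compliances therefore have uniformly bounded moments of order $3/2$, and their mean tends to a positive constant $\bar c$. By the law of large numbers and monotonicity, their partial sums, divided by $n$, converge uniformly in probability.

The inverse stiffness matrix of each piece has as its entries the smaller of two such partial sums, counted from the fixed end. After rescaling, it converges in norm to the integral operator with kernel $\bar c\min(y,y')$ on an interval of length $x$ or $1-x$. Hence $n\sqrt{\bar c}\,\omega_k/\pi\to w_k$ in probability, where $w_1\le w_2\le\dots$ is the ordered union of

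$$
\frac{j-1/2}{x},\qquad\frac{j-1/2}{1-x}\qquad(j\ge1).\tag{21}
$$

In particular,

$$
\frac{w_2}{w_1}=\min\left\{3,\ \frac{\max(x,1-x)}{\min(x,1-x)}\right\},
$$

which differs from 2 unless $x=1/3$ or $x=2/3$. The sign at the right end is thus asymptotically determined by $x$. The two signs are opposite with probability tending to $1/2$. *The lower limit of the probability of $\omega_2=2\omega_1$ is at least $1/2$.*

**3. Higher modes.** Let $x$ be irrational. For an integer $k$, the number of terms of (21) below $k$ is

$$
\lfloor xk+1/2\rfloor+\lfloor(1-x)k+1/2\rfloor=k .
$$

Thus $w_{k+1}$ is the first term above $k$.

There are infinitely many $k$ for which $xk=j-1/2+\beta$, with $j$ an integer and $|\beta|$ as small as we please. Then (21) contains both $k-\beta/x$ and $k+\beta/(1-x)$. Moreover, $2xk$ and $2(1-x)k$ are within $2|\beta|$ of integers. Therefore

$$
w_{k+1}\le k+\frac{|\beta|}{\min(x,1-x)},\qquad w_{2k+1}\ge2k+\frac12-2|\beta| .
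$$

So $w_{2k+1}>2w_{k+1}$ for infinitely many $k$.

At $\sigma=0$, by (20), the ratio $\omega_{2k+1}/\omega_{k+1}$ tends to $(2k+1)/(k+1)<2$. Conditionally on $x$, any finite collection of these pairs therefore resonates with probability tending to one. Integrating over $x$ shows that *the number of resonant pairs tends to infinity in probability.*

## V. Conclusions.

1. For almost every random Morse or $\alpha$-FPUT lattice, every resonance $\omega_b=2\omega_a$ can be tuned, at most small energies, so that a single-mode excitation passes to the upper mode permanently. The laws (4) hold for the exact dynamics and for all $t\ge0$.

2. The tuned elongation lies within $O(E)$ of the linear resonance and is unique in a window of width comparable to $\sqrt E$. Elsewhere in that window the life-time obeys (5). This proves, for the full lattice, the logarithmic growth observed in [5], and shows that it continues without bound.

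3. With probability tending to one, a long lattice has arbitrarily many pairs of modes admitting this transfer. For the two lowest modes the asymptotic probability is at least $1/2$.

These results agree with Poincaré's recurrence theorem, since the non-returning states have measure zero. The constants in the first statement depend on the lattice and are not uniform in $N$. For $N\ge3$, we have not determined whether the exceptional energies in (3) can be removed.
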